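\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\SINR}{\mathrm{SINR}}
\newcommand{\En}{\mathrm E}
\newcommand{\In}{\mathrm I}
\def\Proof{\par\noindent{\bf Proof:~}}
\def\QED{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{Wireless Reception Maps Can Have\\ Superlinearly Many Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The SINR diagram of a wireless network records which station can be decoded at
each point of space. When the stations use different powers, a reception zone
may break into many connected cells. Kantor, Lotker, Parter and Peleg
constructed $n$-station networks with $\Omega(n)$ cells and conjectured that
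this order cannot be exceeded. We show that the linear bound fails in the plane
for every path-loss parameter $\alpha>2$: for any reception threshold and any
noise level, there are planar networks with $\Omega(n^{4/3})$ cells. In these
networks a constant fraction of the stations have $\Omega(n^{1/3})$ cells each,
and all of these zones are fractured by one shared set of interferers. In
dimension $d\ge3$ we find the exact value of $\alpha$ at which the linear bound
breaks down. If $\alpha\le d-2$, every zone is connected, and if $\alpha>d-2$,
a single zone can have $\Omega(n^2)$ cells. In particular, the bound fails for
free-space path loss, $\alpha=2$, in $\R^3$. The planar case with $\alpha=2$
exactly, for which the conjecture was formulated, remains open.
\end{abstract}

\section{Introduction}

\paragraph{Background and motivation:}
In the \emph{Signal to Interference-plus-Noise Ratio (SINR)} model, a signal
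decays as the $\alpha$-th power of the distance. A receiver decodes a station
when the energy arriving from it is at least $\beta$ times the sum of the noise
and the energies of all other stations. The points where a given station is
decoded form its \emph{reception zone}, and the zones together form the
\emph{SINR diagram}. This diagram is the wireless counterpart of the Voronoi
diagram, and its size is the first thing one needs to know in order to store it
or search it.

With equal powers the zones are convex \cite{Avin}. With arbitrary powers they
can be disconnected, and Kantor, Lotker, Parter and Peleg \cite{KLPP} asked how
many connected \emph{cells} a diagram of $n$ stations can have. Write $\tau_i$
for the number of cells of the $i$-th station. For $\alpha=2$ they proved
$\sum_i\tau_i\le2n-1$ on the line and $\sum_i\tau_i=O(n^{d+1})$ in $\R^d$, and
they built a planar network with $\tau_1=\Omega(n)$. They conjectured that their
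constructions are nearly extremal. In the setting $d=2$, $\alpha=2$ they made
this precise: the largest possible value of $\sum_i\tau_i$ should be
$\Theta(n)$. To the best of our knowledge, no superlinear lower bound has been
published for any $d$ and $\alpha$ when $\beta\ge1$. (For very small $\beta$ the
zones overlap, and $n^2$ cells are easy to obtain \cite{KLPP}.)

There is a natural reason to expect a linear bound. A planar Voronoi diagram has
linear size, so many additional cells can only come from very fine oscillations
of the SINR function. Each such oscillation seems to use up one of the $3n$
parameters of the network.

\paragraph{Contributions:}
Our main result is that this reasoning fails throughout the range $\alpha>2$,
which is the range usually assumed for planar networks.

\begin{theorem}\label{thm:plane}
Fix $\alpha>2$, $\beta\ge1$ and a noise level $N\ge0$. For every sufficiently
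large $n$ there is a planar network of $n$ stations in which $\Omega(n)$
stations have $\Omega(n^{1/3})$ cells each. Hence
$$\sum_{i=1}^n\tau_i=\Omega(n^{4/3}).$$
\end{theorem}

The dependence on $\alpha$ is explicit. For $2<\alpha\le3$ we obtain
$\Omega\big(((\alpha-2)n)^{4/3}\big)$ cells, with an absolute implied constant.
So the count is superlinear even when $\alpha$ approaches $2$ as $n$ grows,
provided that $(\alpha-2)n^{1/4}\to\infty$.

The proof has three ingredients. First, a station with a constant number of
nearby companions can be arranged so that its SINR is almost exactly $\beta$
along a whole circle. If the outside interference oscillates $K$ times along
that circle, the station acquires $K$ cells. For $\alpha>2$ such a cluster can
be made so weak that it is barely felt elsewhere.

Second, we place $m$ clusters at the vertices of a tiny regular polygon, and
surround them by $K+1$ distant rings of stations. The clusters still disturb one
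another far more than the required oscillation allows. By symmetry, however,
they all suffer the same disturbance, so a single adjustment of the $K+1$ ring
powers repairs all of them.

Third, the rings need not share the symmetry of the polygon. It is enough that
they look like continuous circles to a sufficient precision, and $O(K^2)$
stations per ring achieve this, however large $m$ is. We thus obtain $mK$ cells
from $O(m+K^3)$ stations.

A shorter argument settles the validity of the linear bound in all higher
dimensions.

\begin{theorem}\label{thm:space}
Fix $d\ge3$, $\alpha>0$, $\beta\ge1$ and $N\ge0$.
\begin{description}
\item[(a)] If $\alpha\le d-2$, then every reception zone of every network in
$\R^d$ is connected.
\item[(b)] If $\alpha>d-2$, then for every sufficiently large $n$ there is a
network of $n$ stations in $\R^d$ with $\tau_1=\Omega(n^2)$.
\end{description}
\end{theorem}

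These results have limits. They do not decide the literal conjecture of
\cite{KLPP}, namely the case $d=2$, $\alpha=2$, nor the planar case $\alpha<2$.
Section \ref{sec:together} explains where our construction uses $\alpha>2$. We do
not claim that the exponents $4/3$ and $2$ are optimal, and in the plane we give
no superlinear bound for a single station. Finally, the networks are worst-case
examples, with very large ratios between powers and between distances.

\paragraph{Related work:}
SINR diagrams were introduced by Avin et al.\ \cite{Avin}. The closest work is
\cite{KLPP}, from which we take the problem and the idea of a \emph{wire}, a
circle of equally spaced stations that imitates a continuous source. The same
authors later proved a minimum principle for the SINR function under free-space
path loss \cite{KLPPmin}, and showed that convexity is restored when each zone
is cut down to its Voronoi cell \cite{KLPPvor}. Aronov and Katz \cite{AK}
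studied batched point location in SINR diagrams.

The zone of a single station is, after an inversion, a sublevel set of a
potential of point charges. This links the problem to Maxwell's question on the
number of electrostatic equilibria \cite{GNS}. Arathoon, Ball and Kvalheim
\cite{ABK} recently refuted Maxwell's conjectured bound, with examples that have
about $10n$ equilibria. The lower bounds reported in \cite{BKLNZ} are also
linear. Our proof of Theorem \ref{thm:space}(b) borrows from \cite{ABK} the
device of cancelling a quadratic term of a polygon of charges by charges on its
axis. A regular polygon with a weak central source also appears in Rhie's
extremal gravitational lenses \cite{Rhie}. The remaining tools are classical:
inversion, Gauss quadrature, the Lyapunov--Schmidt reduction (of which Lemma
\ref{lem:valley} is a simple case), and Brouwer's fixed point theorem.

\section{Preliminaries}

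\subsection{Geometric notions}

We identify the plane with $\C$ and write $\omega_M=e^{2\pi i/M}$. The boundary
of a set $U$ is denoted by $\partial U$. Complex powers always refer to the
principal branch.

For $0<\rho<1$, the M\"obius map $\phi(\xi)=(\rho+\xi)/(1+\rho\xi)$ has
derivative $\phi'(\xi)=(1-\rho^2)/(1+\rho\xi)^2$ and satisfies
\begin{equation}\label{eq:mobius}
|\phi(\xi)-\phi(y)|^2=|\phi'(\xi)|\,|\phi'(y)|\,|\xi-y|^2,
\qquad
1-|\phi(\xi)|^2=|\phi'(\xi)|\,(1-|\xi|^2).
\end{equation}

\subsection{Wireless networks}

A network $\cA=\langle d,S,\psi,N,\beta,\alpha\rangle$ consists of a set
$S=\{s_1,\dots,s_n\}$ of $n\ge2$ distinct stations in $\R^d$, powers $\psi_i>0$,
a noise level $N\ge0$, a threshold $\beta\ge1$ and a path-loss parameter
$\alpha>0$. For $z\notin S$, let
$$\En(s_i,z)=\psi_i|z-s_i|^{-\alpha},
\qquad
\SINR(s_i,z)=\frac{\En(s_i,z)}{\sum_{j\ne i}\En(s_j,z)+N}~.$$
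The reception zone of $s_i$ is
$\cH_i=\{z\notin S\mid \SINR(s_i,z)\ge\beta\}\cup\{s_i\}$. Its connected
components are the cells of $s_i$, and $\tau_i$ is their number.

Call a bounded open set $U$ a \emph{witness} for $s_i$ if its closure contains
no station, $\SINR(s_i,\cdot)<\beta$ on $\partial U$, and
$\SINR(s_i,z)>\beta$ for some $z\in U$.

\begin{lemma}\label{lem:witness}
(a) If $s_i$ has $K$ pairwise disjoint witnesses, then $\tau_i\ge K$.
\\
(b) Suppose that finitely many witnesses are given in a network without noise.
Then one can add any prescribed number of stations and any prescribed noise, and
rescale the powers, so that all of them remain witnesses.
\end{lemma}
\Proof
A cell that meets a witness cannot cross its boundary, so it is contained in it.
This gives (a). The conditions defining a witness are strict inequalities on
compact sets free of stations. They survive the addition of sufficiently weak
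distant stations and of a sufficiently small noise $N'>0$. Multiplying the noise
and all powers by $N/N'$ changes no SINR value, which gives (b).
\QED

Consequently, all our constructions are carried out with $N=0$.

\subsection{Wires}

Throughout the paper $a=\alpha/2$. Let $c_j=a(a+1)\cdots(a+j-1)/j!$, so that
$(1-X)^{-a}=\sum_{j\ge0}c_jX^j$ for $|X|<1$, and define
$$F(X)=\sum_{j\ge0}c_j^2X^j=1+a^2X+O(X^2),$$
$$A_M(X,Y)=\frac1M\sum_{l=0}^{M-1}(1-X\omega_M^l)^{-a}(1-Y\omega_M^{-l})^{-a}.$$
When $Y=\bar X$, the function $A_M$ is the energy of a wire of $M$ stations on
the unit circle with total power $1$. The next lemma compares it with a
continuous wire, and allows $X$ and $Y$ to be independent complex numbers.

\begin{lemma}\label{lem:wire}
For $|X|,|Y|\le1/2$,
$$A_M(X,Y)=F(XY)+O\big(\max(|X|,|Y|)^M\big),$$
where the constant depends only on $\alpha$ and $M$.
\end{lemma}
\Proof
Expanding both factors and averaging over $l$ leaves the sum of
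$c_jc_kX^jY^k$ over the pairs with $j\equiv k\pmod M$. The pairs with $j=k$ give
$F(XY)$. All other pairs have $j+k\ge M$, and the $c_j$ grow at most
polynomially.
\QED

\section{Construction of $\Omega(n^{4/3})$ connected cells in the plane}

In this section $d=2$ and $\alpha>2$. We prove the following explicit statement.

\begin{proposition}\label{prop:main}
Let $m,K\ge2$ be integers, and put
$$\delta=\frac{\alpha-2}4,\qquad
L=\Big\lceil4+\frac2\delta\Big\rceil,\qquad
p=\Big\lceil\frac{2K+2+\alpha}{2\delta}\Big\rceil,\qquad
M=(p+1)K+2.$$
There is a noise-free planar network of $m(L+1)+(K+1)M$ stations in which $m$
stations have $K$ pairwise disjoint witnesses each.
\end{proposition}

The network depends on a small number $\rho>0$ and on a tuning vector
$x=(x_0,\dots,x_K)$ in the cube $Q=[-2,2]^{K+1}$. We keep $\alpha,\beta,m,K$
fixed and let $\rho\to0$. Until the proposition is proved, the estimates
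$O(\cdot)$ and $o(\cdot)$ may depend on $\alpha,\beta,m,K$, and are uniform in
$x\in Q$ and in all other variables. Set
$$\kappa=\frac1{2m},\qquad r=\rho^p,\qquad \epsilon=r^{1+\delta},\qquad
q=\frac{r^\alpha}{a\epsilon^2},\qquad \mu=\rho^{2K+1},\qquad
\lambda=\frac r{\kappa\rho}~.$$
Note that $p>2$, so $\lambda\to0$. Since $\alpha-2=4\delta$, the choices of $p$
and $M$ give
\begin{equation}\label{eq:scales}
q=r^{2\delta}/a,\qquad r^{2\delta}\rho^{-\alpha}\le\rho^{2K+2}=o(\mu),\qquad
\rho^M=\kappa^K\rho\cdot\mu\lambda^K=o(\mu\lambda^K).
\end{equation}

\subsection{Proposed scheme for locations and powers}

\paragraph{The wires.}
The wires are designed to produce an energy close to $(1-|z|^2)^{-a}$ near the
origin. By (\ref{eq:mobius}), this function keeps its form under $\phi$, and so
it favors no direction around the point $\rho=\phi(0)$. We perturb it by the
polynomial
$$h_x(v)=\mu\sum_{j=0}^Kx_j\Big(\frac{v-\rho^2}{\kappa\rho^2}\Big)^j .$$
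The coefficients of $h_x$, as a polynomial in $v$, are
$O(\mu\rho^{-2K})=O(\rho)$.

\begin{lemma}\label{lem:background}
There are distinct $t_0,\dots,t_K\in(0,1)$ and, for small $\rho$, weights
$w_j(x)>0$ that are affine in $x$ and of size $O(1)$, such that the function
$B_x(v)=\sum_{j=0}^Kw_j(x)F(t_jv)$ satisfies
$$(1-v)^aB_x(v)=1+h_x(v)+O(|v|^{K+1})\qquad\mbox{for complex }|v|\le1/2 .$$
\end{lemma}
\Proof
As $a>1$, the measure $(a-1)(1-t)^{a-2}dt$ on $(0,1)$ is a probability measure.
By the Beta integral, its $k$-th moment is
$k!\,\Gamma(a)/\Gamma(k+a)=1/c_k$. Gauss quadrature
\cite[Sections 3.3 and 3.4]{Szego} provides $K+1$ distinct nodes $t_j\in(0,1)$
and positive weights $w_j^0$ that reproduce all its moments of order at most
$2K+1$. In particular $\sum_jw_j^0t_j^k=1/c_k$ for $0\le k\le K$.

Let $\gamma_k(x)=c_k+O(\rho)$ be the coefficient of $v^k$ in
$(1-v)^{-a}(1+h_x(v))$. Define $w_j(x)$ by the Vandermonde system
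$$\sum_{j=0}^Kw_j(x)\,t_j^k=\gamma_k(x)/c_k^2,\qquad 0\le k\le K .$$
Then $w_j(x)$ is affine in $x$ and equals $w_j^0+O(\rho)$, so it is positive.
The function $B_x(v)-(1-v)^{-a}(1+h_x(v))$ vanishes to order $K+1$ at $0$, and
it is holomorphic and uniformly bounded on $|v|\le3/4$. The Schwarz lemma gives
the estimate.
\QED

For $0\le j\le K$, the $j$-th wire consists of $M$ stations at the points
$t_j^{-1/2}\omega_M^l$, each with power $w_j(x)t_j^{-a}/M$. By Lemma
\ref{lem:wire}, the total energy of the wires at a point $z$ with $|z|\le1/2$ is
\begin{equation}\label{eq:wires}
\sum_{j=0}^Kw_j(x)\,A_M\big(\sqrt{t_j}\,z,\sqrt{t_j}\,\bar z\big)
=B_x(|z|^2)+O(|z|^M).
\end{equation}

\paragraph{The clusters.}
To specify the power of the main station of a cluster, consider the function
$$g(u)=\frac{F(\epsilon^2/u^2)-1}{a\epsilon^2}+u^\alpha(1-r^2u^2)^{-a}$$
on the complex disc $|u-1|\le1/2$. As $\rho\to0$, it converges uniformly to
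$g_*(u)=au^{-2}+u^\alpha$. We have $g_*'(1)=0$, and $g_*''(u)>0$ for real $u>0$.
Fix $0<\eta<1/4$ such that $1$ is the only zero of $g_*'$ in the disc
$|u-1|\le\eta$. By Rouch\'e's theorem, for small $\rho$ the function $g'$ has
exactly one zero $u_0$ in this disc. This zero is real, and $u_0\to1$. Put
$$q_0=q+r^\alpha g(u_0)=(1+o(1))\,q .$$

Cluster $0$ consists of $L+1$ stations:
\begin{itemize}
\item a \emph{leader} at $\phi(0)=\rho$, with power $\beta q_0|\phi'(0)|^a$;
\item $L$ \emph{companions} at $\phi(y_l)$, where $y_l=r\epsilon\,\omega_L^l$,
with powers $(q/L)\,|\phi'(y_l)|^a$.
\end{itemize}
For $1\le k<m$, cluster $k$ is the copy of cluster $0$ obtained by the rotation
$z\mapsto\omega_m^kz$. The clusters do not depend on $x$. Together with the
wires they make up the $m(L+1)+(K+1)M$ stations of the network.

\subsection{Construction strategy}

We examine the leader of cluster $k$ on the annulus of points
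$$z=\omega_m^k\phi(\xi),\qquad \xi=rue^{i\theta},\qquad 1-\eta\le u\le1+\eta .$$
For small $\rho$ this annulus contains no station. Let $\En(z)$ be the energy of
this leader, let $\In(z)$ be the total energy of all other stations, and define
$$G_k(u,\theta)=u^\alpha|\phi'(\xi)|^a\,\big(\In(z)-\En(z)/\beta\big).$$
The SINR of the leader exceeds $\beta$ where $G_k<0$, and is below $\beta$ where
$G_k>0$. We will find one vector $x$ for which the following hold for all $k$
and all integers $j$:
\begin{description}
\item[(R1)] $G_k(1\pm\eta,\theta)>0$ for all $\theta$;
\item[(R2)] $G_k(u,2\pi j/K)>0$ for all $u\in[1-\eta,1+\eta]$;
\item[(R3)] $G_k(u,(2j+1)\pi/K)<0$ for some $u\in(1-\eta,1+\eta)$.
\end{description}
The segments in (R2) then cut each annulus into $K$ disjoint witnesses.

Define the \emph{ideal network} by replacing the energy of the wires with
$B_x(|z|^2)$. It is invariant under the rotation by $2\pi/m$ and under complex
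conjugation. In the ideal network, therefore, the $m$ functions $G_k$ become a
single function $G(u,\theta)$, which is even in $\theta$. Since $|z|=O(\rho)$ on
the annuli, (\ref{eq:wires}) and (\ref{eq:scales}) give
\begin{equation}\label{eq:ideal}
G_k(u,\theta)=G(u,\theta)+o(\mu\lambda^K)\qquad\mbox{for every }k.
\end{equation}
Our aim is to choose $x$ so that $\min_uG(u,\theta)$ is essentially
$2\mu\lambda^K\cos K\theta$. This amplitude is far smaller than the mutual
interference of the clusters, so estimates on the real annulus would be too
crude. We obtain the required precision by letting $e^{i\theta}$ range over a
wide complex annulus.

\subsection{The interference in the complex domain}

Let $\Omega=\{(u,\zeta)\in\C^2\mid |u-1|\le1/2,\ \lambda\le|\zeta|\le1/\lambda\}$.

\begin{lemma}\label{lem:complex}
For small $\rho$ we have $G(u,\theta)=g(u)-g(u_0)+P(u,e^{i\theta})$, where $P$
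is holomorphic in a neighborhood of $\Omega$, is affine in $x$, and satisfies:
\\
(a) $P=O(\mu)$ on $\Omega$;
\\
(b) for real $t$ and $|u-1|\le1/2$,
$$P(u,e^{it}/\lambda)=\mu\Big(u^\alpha\sum_{j=0}^Kx_ju^je^{ijt}+o(1)\Big).$$
\end{lemma}
\Proof
We work at cluster $0$. For $(u,\zeta)\in\Omega$ put
$$\xi=ru\zeta,\qquad \xi^*=ru/\zeta,\qquad z=\phi(\xi),\qquad
z^*=\phi(\xi^*),\qquad v=zz^* .$$
For real $u$ and $\zeta=e^{i\theta}$ we have $\xi^*=\bar\xi$, $z^*=\bar z$ and
$v=|z|^2$. On all of $\Omega$ we have $|\xi|,|\xi^*|\le\frac32\kappa\rho$.
Since $\phi(\xi)-\rho=\xi(1-\rho^2)/(1+\rho\xi)$, it follows that
\begin{equation}\label{eq:z}
z-\rho=\xi\,(1+O(\rho^2)),\qquad z^*-\rho=\xi^*(1+O(\rho^2)),\qquad
|z-\rho|,\,|z^*-\rho|\le\rho/m .
\end{equation}
We compute the contribution of each group of stations to $G$, first for real $u$
and $\zeta=e^{i\theta}$, and then use the same formula on $\Omega$.

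\emph{The leader and its companions.}
By (\ref{eq:mobius}), a station at $\phi(y)$ with power $b\,|\phi'(y)|^a$ has
energy $b\,|\phi'(\xi)|^{-a}|\xi-y|^{-\alpha}$ at $\phi(\xi)$. Hence the leader
contributes
$$-q_0r^{-\alpha}=-\frac1{a\epsilon^2}-g(u_0),$$
and the companions contribute
$$\frac1{a\epsilon^2}\,A_L\Big(\frac\epsilon{u\zeta},\frac{\epsilon\zeta}u\Big)
=\frac{F(\epsilon^2/u^2)}{a\epsilon^2}+P_1(u,\zeta),$$
where this equation defines $P_1$. On $\Omega$, both arguments of $A_L$ have
modulus at most $2\epsilon/\lambda\le r^\delta$. Using Lemma \ref{lem:wire}, the
inequality $\delta L\ge2+4\delta$ and (\ref{eq:scales}), we get
$$P_1=O(r^{\delta L-2-2\delta})=O(r^{2\delta})=o(\mu).$$

\emph{The other clusters.}
Let $s$ be a station of another cluster. Its power $\psi_s$ is $O(q)$, and
$|s-\rho|\ge2\rho\sin(\pi/m)-o(\rho)\ge3\rho/m$. It contributes
$$\frac{u^\alpha(1-\rho^2)^a}{(1+\rho\xi)^a(1+\rho\xi^*)^a}\cdot
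\frac{\psi_s}{|s-\rho|^\alpha}\,
\Big(1-\frac{z-\rho}{s-\rho}\Big)^{-a}
\Big(1-\frac{z^*-\rho}{\bar s-\rho}\Big)^{-a}.$$
By (\ref{eq:z}), the fractions inside the last two brackets have modulus at most
$1/3$ on $\Omega$. So the sum $P_2$ of these contributions is holomorphic, and
$P_2=O(q\rho^{-\alpha})=o(\mu)$ by (\ref{eq:scales}).

\emph{The wires.}
By (\ref{eq:mobius}), $|\phi'(\xi)|^a=(1-v)^a(1-r^2u^2)^{-a}$. Hence the ideal
wires contribute $u^\alpha(1-r^2u^2)^{-a}+P_3(u,\zeta)$, where
$$P_3=u^\alpha(1-r^2u^2)^{-a}\big((1-v)^aB_x(v)-1\big).$$
On $\Omega$ we have $v=O(\rho^2)$. Lemma \ref{lem:background} therefore gives
$$P_3=u^\alpha(1-r^2u^2)^{-a}h_x(v)+O(\rho^{2K+2})=u^\alpha h_x(v)+o(\mu),$$
where we used that $h_x(v)=O(\mu)$.

Adding up the contributions yields the formula for $G$, with $P=P_1+P_2+P_3$,
and also proves (a). For (b), let $\zeta=e^{it}/\lambda$. Then
$\xi=\kappa\rho ue^{it}$ and $\xi^*=\kappa\rho\lambda^2ue^{-it}=o(\rho)$. By
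(\ref{eq:z}),
$$\frac{v-\rho^2}{\kappa\rho^2}=ue^{it}+o(1),$$
and substituting this in $h_x$ completes the proof.
\QED

\subsection{The floor of the valley}

As a function of $u$, $G$ has a nondegenerate minimum near $u=1$. So $G$ has a
circular valley, and we next describe its floor.

\begin{lemma}\label{lem:valley}
For small $\rho$ there is a function $\Phi(\zeta)$, holomorphic in a
neighborhood of the annulus $\lambda\le|\zeta|\le1/\lambda$ and jointly
continuous in $\zeta$ and $x$, such that:
\\
(a) $\Phi(\zeta)=P(u_0,\zeta)+O(\mu^2)$ on this annulus;
\\
(b) for real $\theta$, $\Phi(e^{i\theta})$ is the minimum of $G(u,\theta)$ over
$u\in[1-\eta,1+\eta]$, and this minimum is attained at an interior point.
\end{lemma}
\Proof
By Lemma \ref{lem:complex}(a) and Cauchy's estimates, $\partial_uP$ and
$\partial_u^2P$ are $O(\mu)$ for $|u-1|\le\eta$. By Rouch\'e's theorem, the
function $u\mapsto g'(u)+\partial_uP(u,\zeta)$ has exactly one zero $U(\zeta)$
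in the disc $|u-1|<\eta$, and this zero is simple. By the implicit function
theorem, $U$ is holomorphic in $\zeta$ and continuous in $(\zeta,x)$. Define
$$\Phi(\zeta)=g(U(\zeta))-g(u_0)+P(U(\zeta),\zeta).$$
On the disc $|u-1|\le\eta$, the quotient $g'(u)/(u-u_0)$ converges uniformly to
$g_*'(u)/(u-1)$, which has no zeros there. Hence $U-u_0=O(\mu)$. It follows that
$g(U)-g(u_0)=O(\mu^2)$ and $P(U,\zeta)-P(u_0,\zeta)=O(\mu^2)$, proving (a).

For real $\theta$, the first two $u$-derivatives of $G(\cdot,\theta)$ converge
uniformly on $[1-\eta,1+\eta]$ to those of $g_*$. So $G(\cdot,\theta)$ is
strictly convex there, and its derivative has opposite signs at the two
endpoints. Its minimum is thus attained at an interior critical point, which
must be $U(e^{i\theta})$. This proves (b).
\QED

\subsection{Tuning the wires}

\begin{lemma}\label{lem:tuning}
For every sufficiently small $\rho$ there is $x\in Q$ such that
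$$\Phi(e^{i\theta})=2\mu\lambda^K\cos K\theta+O(\mu\lambda^{K+1})
\qquad\mbox{for all real }\theta .$$
\end{lemma}
\Proof
Write the Laurent series $\Phi(\zeta)=\sum_{j}\Phi_j\zeta^j$. By Lemma
\ref{lem:valley}(b), $\Phi(e^{i\theta})$ is real and even in $\theta$. Hence the
coefficients are real and $\Phi_{-j}=\Phi_j$. For $j\ge0$, compute them on the
outer circle of the annulus, and set
$$b_j(x)=\frac{\Phi_j}{\mu\lambda^j}
=\frac1{2\pi\mu}\int_0^{2\pi}\Phi(e^{it}/\lambda)\,e^{-ijt}\,dt .$$
Each $b_j$ is a continuous real function on $Q$. Since $u_0\to1$, Lemmas
\ref{lem:complex}(b) and \ref{lem:valley}(a) give
$$\frac{\Phi(e^{it}/\lambda)}\mu=\sum_{j=0}^Kx_je^{ijt}+o(1).$$
Therefore $b_j(x)=x_j+o(1)$ for $0\le j\le K$, and $|b_j(x)|\le1$ for all $j>K$
once $\rho$ is small.

Let $b=(b_0,\dots,b_K)$. For small $\rho$, every coordinate of $x-b(x)$ lies in
$[-1,1]$. So the continuous map
$$x\mapsto x-b(x)+(0,\dots,0,1)$$
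sends $Q$ into itself. By Brouwer's theorem it has a fixed point $x$, and at
this point $b(x)=(0,\dots,0,1)$. In other words,
$\Phi_0=\dots=\Phi_{K-1}=0$ exactly, and $\Phi_K=\mu\lambda^K$. The remaining
terms of the Fourier series sum to at most
$2\mu\sum_{j>K}\lambda^j=O(\mu\lambda^{K+1})$ in absolute value.
\QED

\subsection{Putting it all together}\label{sec:together}

\noindent{\bf Proof of Proposition \ref{prop:main}:}
Take $\rho$ small, and take $x$ from Lemma \ref{lem:tuning}. By Lemma
\ref{lem:background}, all the powers are positive. By (\ref{eq:ideal}) and Lemma
\ref{lem:complex},
$$G_k(1\pm\eta,\theta)=g_*(1\pm\eta)-g_*(1)+o(1)>0,$$
which is (R1). By (\ref{eq:ideal}) and Lemmas \ref{lem:valley}(b) and
\ref{lem:tuning}, for every $k$,
$$\min_{1-\eta\le u\le1+\eta}G_k(u,\theta)=\mu\lambda^K\big(2\cos K\theta+o(1)\big).$$
The right-hand side is positive at $\theta=2\pi j/K$ and negative at
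$\theta=(2j+1)\pi/K$. Together with (R1), this gives (R2) and (R3). Hence the
$K$ sets
$$\big\{\omega_m^k\phi(rue^{i\theta})\ \big|\ |u-1|<\eta,\
2\pi j/K<\theta<2\pi(j+1)/K\big\},\qquad 0\le j<K,$$
are pairwise disjoint witnesses for the leader of cluster $k$.
\QED

\noindent{\bf Proof of Theorem \ref{thm:plane}:}
For fixed $\alpha$, the number $L$ is a constant and $(K+1)M=O(K^3)$. Given $n$,
let $m=\lfloor n/(2L+2)\rfloor$, and let $K$ be the largest integer with
$(K+1)M\le n/2$. Then $m=\Omega(n)$ and $K=\Omega(n^{1/3})$. Apply Proposition
\ref{prop:main}, and use Lemma \ref{lem:witness} to add the noise and the
missing stations. Each of the $m$ leaders has at least $K$ cells.
\QED

For $2<\alpha\le3$ we have $L=O(1/(\alpha-2))$ and
$(K+1)M=O(K^3/(\alpha-2))$, with absolute constants. The same choice of $m$ and
$K$ then gives $mK=\Omega\big(((\alpha-2)n)^{4/3}\big)$ as soon as $(\alpha-2)n$
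exceeds an absolute constant, as stated in the introduction.

The hypothesis $\alpha>2$ was used twice. First, a cluster has power of order
$r^\alpha/\epsilon^2$, while the bound on $P_1$ needs $\epsilon$ to be much
smaller than $r$. The clusters can therefore be weak only if $\alpha>2$. Second,
the measure in Lemma \ref{lem:background} degenerates to a point mass as
$\alpha\to2$, and this leaves no room to perturb the wires while keeping their
powers positive. The case $\alpha=2$ thus needs a different idea, and it is
possible that the linear bound is true there.

\section{The number of connected cells in dimension $d\ge3$}

\subsection{Reception zones as sublevel sets}

Place $s_1$ at the origin, and let $y^*=y/|y|^2$ denote inversion in the unit
sphere. Put $y_j=s_j^*$ for $j\ge2$. The identity
$|y^*-y_j^*|=|y-y_j|/(|y||y_j|)$ gives
\begin{equation}\label{eq:inversion}
\frac1{\SINR(s_1,y^*)}
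=\sum_{j\ge2}\frac{\psi_j|y_j|^\alpha}{\psi_1}\,|y-y_j|^{-\alpha}
+\frac N{\psi_1}\,|y|^{-\alpha}.
\end{equation}
We call a function $V(y)=\sum_jq_j|y-y_j|^{-\alpha}$ with all $q_j>0$ a
\emph{potential}, and we refer to its terms as \emph{charges}. By
(\ref{eq:inversion}), the zone of $s_1$ is the inverse image of a sublevel set
of a potential, together with $s_1$ itself.

Conversely, let a potential $V$ with no charge at the origin and a level $c>0$
be given. Take $N=0$, $\psi_1=\beta c$, $s_j=y_j^*$ and
$\psi_j=q_j|y_j|^{-\alpha}$. Then $\SINR(s_1,y^*)=\beta c/V(y)$.

\subsection{Connectivity for $\alpha\le d-2$}

\noindent{\bf Proof of Theorem \ref{thm:space}(a):}
Let $V$ be the potential in (\ref{eq:inversion}). Since
$\Delta|y|^{-\alpha}=\alpha(\alpha+2-d)|y|^{-\alpha-2}\le0$, the function $V$ is
superharmonic away from the charges. It is also real-analytic and nonconstant,
so by the strong minimum principle it has no local minimum.

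Let $O=\{V<1/\beta\}$. A bounded component of $O$ would contain a local minimum,
so every component is unbounded. Since $V\to0$ at infinity, $O$ contains the
exterior of a ball. Hence $O$ is connected, and so is $O\setminus\{0\}$. A point
where $V=1/\beta$ is not a local minimum, so it lies in the closure of $O$. Thus
$\cH_1$ consists of the connected set $(O\setminus\{0\})^*$ and some of its
limit points, one of which is $s_1$. It is therefore connected.
\QED

\subsection{Construction of $\Omega(n^2)$ cells for $\alpha>d-2$}

Let $\ell=d-2<\alpha$. Write the points of $\R^d=\C\times\R^\ell$ as $y=(z,h)$,
and let $\mathbf e_1,\dots,\mathbf e_\ell$ be the standard basis of the
\emph{axis} $\{0\}\times\R^\ell$. The potential of charges on the axis does not
depend on $\arg z$. We use such charges to create $k$ circular valleys, and one
distant wire to cut each valley into $m$ pieces.

For $m\ge3$, Taylor expansion at the origin gives
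\begin{align*}
T(y)&=\sum_{j=1}^\ell\big(|y-\mathbf e_j|^{-\alpha}+|y+\mathbf e_j|^{-\alpha}\big)
=2\ell-\alpha\ell|z|^2+\alpha(\alpha+2-\ell)|h|^2+O(|y|^3),\\
W(y)&=\frac1m\sum_{l=0}^{m-1}|y-(\omega_m^l,0)|^{-\alpha}
=1+\frac{\alpha^2}4|z|^2-\frac\alpha2|h|^2+O(|y|^3).
\end{align*}

\begin{lemma}\label{lem:frame}
For every $R>0$ there are a potential $Z_R$ of $m+2\ell$ charges and a constant
$C_R$ with the following properties.
\\
(a) As $R\to\infty$, $Z_R(y)-C_R\to|z|^2$ uniformly on bounded sets.
\\
(b) $Z_R$ is invariant under $z\mapsto\omega_mz$, and
$Z_R(t,h)>Z_R(te^{i\pi/m},h)$ for $0<t<R$.
\end{lemma}
\Proof
Let $\gamma=1/(2(\alpha+2-\ell))$. In $W+\gamma T$ the coefficient of $|h|^2$
vanishes, and the coefficient of $|z|^2$ is
$$b=\frac{\alpha(\alpha+2)(\alpha-\ell)}{4(\alpha+2-\ell)}>0 .$$
Then $Z_R(y)=b^{-1}R^2\,(W+\gamma T)(y/R)$ is a potential, and it satisfies (a)
with $C_R=Z_R(0)$.

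For (b), only $W$ depends on $\theta=\arg z$. For fixed $t=|z|$ and $h$, the
term $l=0$ of $W(y/R)$ is a positive multiple of $(1-\sigma\cos\theta)^{-a}$
for some $0<\sigma<1$. Expanding in powers of $\cos\theta$ shows that it equals
$\sum_{j\ge0}a_j\cos j\theta$ with all $a_j>0$. Summing over the $m$ rotations
retains the terms with $m\mid j$. The values at $\theta=0$ and $\theta=\pi/m$
therefore differ by a positive multiple of $\sum_{j\text{ odd}}a_{jm}$.
\QED

\begin{lemma}\label{lem:well}
There are positive numbers $A$, $c$, $\sigma$ and $w_-<w_+$, and a compact solid
torus $D$ with the following properties. The torus is invariant under all
rotations of $z$ and is disjoint from the axis, and the functions
$Y_w(y)=|z|^2+A\,T(y)+w|y|^{-\alpha}$ satisfy
$$\min_DY_{w_-}<c-\sigma,\qquad \min_DY_{w_+}>c+\sigma,\qquad
\min_{\partial D}Y_{w_-}>c+\sigma .$$
\end{lemma}
\Proof
Choose $A$ slightly smaller than $1/(\alpha\ell)$. Then
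$$|z|^2+A\,T(y)=2\ell A+b_1|z|^2+b_2|h|^2+O(|y|^3),\qquad 0<b_1<b_2 .$$
The function $f(y)=b_1|z|^2+b_2|h|^2+|y|^{-\alpha}$ attains its minimum exactly
on a circle centered at the origin in the plane $h=0$. Let $D_0$ be a thin
closed tubular neighborhood of this circle. For $w_0=\nu^{\alpha+2}$ and
$y\in D_0$,
$$Y_{w_0}(\nu y)=2\ell A+\nu^2\big(f(y)+O(\nu)\big).$$
Fix $\nu>0$ small, and put $D=\nu D_0$ and $c=\min_DY_{w_0}$. Then
$\min_{\partial D}Y_{w_0}>c$. The minima of $Y_w$ over $D$ and over $\partial D$
are continuous and strictly increasing in $w$. So it suffices to take
$w_-<w_0<w_+$ close to $w_0$, and then $\sigma$ small.
\QED

\noindent{\bf Proof of Theorem \ref{thm:space}(b):}
For $w=(w_1,\dots,w_k)\in[w_-,w_+]^k$, consider the potential
$$V(y)=Z_R(y)+\sum_{j=1}^k\Big(A\,T(y-j\Lambda\mathbf e_1)
+w_j\,|y-j\Lambda\mathbf e_1|^{-\alpha}\Big),$$
which has $m+2\ell+k(2\ell+1)$ charges. Let $D_j=D+j\Lambda\mathbf e_1$. Choose
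first $\Lambda$ and then $R$ so large that the tori $D_j$ are pairwise disjoint
and lie in $\{|z|<R\}$, and that for all $w$ and $j$,
\begin{equation}\label{eq:close}
\big|V(y)-C_R-Y_{w_j}(y-j\Lambda\mathbf e_1)\big|<\sigma\qquad\mbox{on }D_j .
\end{equation}
This is possible by Lemma \ref{lem:frame}(a).

Let $v_j^+(w)$ and $v_j^-(w)$ be the minima of $V$ over the cross-sections of
$D_j$ at $\arg z=0$ and at $\arg z=\pi/m$, respectively. They are continuous in
$w$, and $v_j^-<v_j^+$ by Lemma \ref{lem:frame}(b). Since $Y_{w_j}$ does not
depend on $\arg z$, (\ref{eq:close}) and Lemma \ref{lem:well} show that
$$f_j(w)=\tfrac12\big(v_j^+(w)+v_j^-(w)\big)-C_R-c$$
is negative when $w_j=w_-$ and positive when $w_j=w_+$. The
Poincar\'e--Miranda theorem says that continuous functions on a box with these
signs on opposite faces have a common zero. At such a zero $w$,
$$v_j^-<C_R+c<v_j^+\qquad\mbox{for every }j .$$
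Moreover, $V>C_R+c$ on $\partial D_j$, by (\ref{eq:close}) and Lemma
\ref{lem:well}.

Now use the invariance of $V$ under $z\mapsto\omega_mz$. The cross-sections at
$\arg z=2\pi l/m$ cut the interior of each $D_j$ into $m$ open pieces. On the
boundary of each piece $V>C_R+c$, and each piece contains a point where
$V<C_R+c$. Move the origin to a point outside the tori that carries no charge,
and apply the converse of (\ref{eq:inversion}) with level $C_R+c$. The pieces
become $km$ pairwise disjoint witnesses for $s_1$, in a network of $O(k+m)$
stations. Taking $k$ and $m$ proportional to $n$ and applying Lemma
\ref{lem:witness} gives $\tau_1=\Omega(n^2)$.
\QED

For free-space path loss, $\alpha=2$, the picture is now as follows. The number
of cells is at most $2n-1$ on the line \cite{KLPP}, can be quadratic in $\R^3$,
and equals $n$ in $\R^d$ for every $d\ge4$. The plane is the only dimension in
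which the linear bound is undecided.

\end{document}
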